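\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\hat{R}}
\newcommand{\RR}{\tilde{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Projective Invariance of the\\ Anharmonic Ratios on $CP_q(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Chu, Ho and Zumino that quantum projective transformations of braided $CP_q(N)$ preserve collinearity and the anharmonic ratios of four collinear points. Both statements follow from one linear relation between three points, and no commutation relation of the quantum group is needed. The one-sided generation of the collinearity ideal is derived from the braid relation. The inverses which occur in the theorem are shown to exist for every $q\neq0$.
\end{abstract}

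\section{Introduction}

In \cite{CHZ2} Chu, Ho and Zumino found invariant anharmonic ratios (cross ratios) of four points on the braided quantum sphere. In \cite{CHZ} they defined collinearity on the quantum projective space $CP_q(N)$ and extended the invariance to four collinear points in any dimension; see also the lectures \cite{CHZ3}. Their proof starts from a formula for the transform of a difference of coordinates. This formula involves quantum minors and two kinds of denominators, and it depends on the commutation relations of the quantum group. It is followed by one computation for collinearity and another for the anharmonic ratio.

Here the formula and both computations are replaced by the remark that a linear relation with coefficients on the left survives multiplication by a matrix on the right. The definitions are recalled in Sec.~\ref{braided}. The theorem is stated and proved in Sec.~\ref{geom}, where no outside result is used and where, as in \cite{CHZ}, the denominators are assumed invertible.

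The last two sections are supplements, on which Sec.~\ref{geom} does not depend. In Sec.~\ref{ideal} we prove the consistency requirement that \cite{CHZ} imposes on the collinearity ideal, using the braid relation in place of four separately computed identities. In Sec.~\ref{inverses} we justify the inverses, which are formal in \cite{CHZ}. We do not treat the differential and integral calculus of \cite{CHZ}, nor the further invariants announced without proof at its end.

Several of the ideas have earlier sources. It is classical that the cross ratio over a skew field is invariant up to conjugation \cite{Baer}. The closest treatment to ours is that of Retakh \cite{Ret}, who defines it on the projective line by linear relations and uses the quasi-Pl\"ucker coordinates of \cite{GR}. Our Eq.~(\ref{law}) is a form of the scaling law of these coordinates, which were related to quantum minors in \cite{Lau}. The commutation relation which removes the conjugation is also the last step in \cite{CHZ}. What we add is that these two facts alone give the quantum theorem, for all $N$. Other deformations of the case $N=1$ are studied in \cite{Lei}. The variables of Sec.~\ref{ideal} are an instance of Majid's braided addition \cite{Maj}, and the embedding of Sec.~\ref{inverses} is modelled on the one for quantum matrices of rank one \cite{GL}.

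\section{Braided $CP_q(N)$}\label{braided}

Let $q$ be a nonzero complex number and $\lambda=q-q^{-1}$. We consider $m$ points, each described by a row $z^A=(z^A_1,\dots,z^A_N)$.\footnote{Capital letters label the points and run from $1$ to $m$. The indices $a,b$ take the values $1,\dots,N$, and $i,j,k,l$ take the value $0$ as well.} For rows $u,w$ with noncommuting entries, $u\ot w$ is the row with entries $u_aw_b$. The $\R$-matrix of $GL_q(N)$ acts on it from the right:
\begin{equation}\label{R}
(u\ot w\,\R)_{ab}=
\begin{cases}
u_bw_a+\lambda u_aw_b, & a<b,\\
q\,u_aw_a, & a=b,\\
u_bw_a, & a>b.
\end{cases}
\end{equation}
The algebra $\A$ of $m$ braided points is generated by the $z^A_a$ with the relations
\begin{equation}\label{braid}
z^A\ot z^B=(qz^B-\lambda z^A)\ot z^A\,\R,\qquad A\le B.
\end{equation}
Write $[AB]=z^A-z^B$. Subtracting the $(a,a)$ components of (\ref{braid}) for the pairs $(1,A)$ and $(1,B)$, we find
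\begin{equation}\label{z1}
z^1_a\,[AB]_a=q^2\,[AB]_a\,z^1_a\qquad\text{(no sum)}.
\end{equation}

The collinearity conditions are
\begin{equation}\label{coll}
[AB]_a[CD]_b-q^2[CD]_a[AB]_b=0,\qquad A<B\le C<D.
\end{equation}
Their left hand sides generate a two-sided ideal $I$, and $Q=\A/I$ is the algebra of $m$ collinear points.

Let $T=(T^i_j)$ be a matrix whose entries commute with the coordinates. The projective transformation defined by $T$ is
\begin{equation}\label{frac}
z'^A_a=U_A^{-1}\Big(T^0_a+\sum_b z^A_bT^b_a\Big),\qquad
U_A=T^0_0+\sum_b z^A_bT^b_0 .
\end{equation}
A prime will always mean that $z$ is replaced by $z'$. In terms of the extended rows $Z^A=(1,z^A_1,\dots,z^A_N)$, Eq.~(\ref{frac}) reads
\begin{equation}\label{ZT}
Z^A\,T=U_A\,Z'^A .
\end{equation}

\section{Projective Geometry of Collinear Points}\label{geom}

Classically, distinct points lie on a line when their differences are proportional. The deformed version of this statement is
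\begin{equation}\label{ratio}
[AB]_a[CD]_a^{-1}\ \text{ is independent of } a\qquad (C\neq D),
\end{equation}
and the anharmonic ratios of four such points are
\begin{equation}\label{kappa}
\kappa=[A1]_a[A4]_a^{-1}[B4]_a[B1]_a^{-1},\qquad A,B\in\{2,3\}.
\end{equation}
We shall prove the following.

\medskip
\noindent{\bf Theorem.} {\em Let $z^A_a$ and $T^i_j$ lie in an associative algebra with unit. Suppose that the $z^A_a$ satisfy (\ref{braid}) and (\ref{coll}) and commute with the $T^i_j$, and that $U_A$, $[AB]_a$ and $[AB]'_a$ $(A\ne B)$ are invertible. Then (\ref{ratio}) holds both for the original and for the transformed points, and $\kappa'=\kappa$.}

\medskip
\noindent The result of \cite{CHZ} is the case in which $T$ is a $GL_q(N+1)$ or $SU_q(N+1)$ matrix.

\subsection{Collinearity}

Solving (\ref{coll}) for $[AB]_b$, with $a$ fixed, shows that the row $[AB]$ is a left multiple of the row $[CD]$. In particular every $[A,m-1]$ is a left multiple of $d=[m,m-1]$. By subtraction $[AB]=s_{AB}\,d$ for all $A,B$, with some coefficients $s_{AB}$. The ratio in (\ref{ratio}) is then $s_{AB}s_{CD}^{-1}$, and (\ref{ratio}) follows.

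For $B\ne C$ there is therefore a unique element $\sigma=\sigma^C_{AB}$ such that $[AC]=\sigma\,[BC]$, namely
\begin{equation}\label{sigma}
\sigma^C_{AB}=[AC]_a[BC]_a^{-1}\qquad\text{for any } a.
\end{equation}
The equation $[AC]=\sigma\,[BC]$ is equivalent to the statement that
\begin{equation}\label{lin}
Z^A-\sigma Z^B\ \text{ is a left multiple of }\ Z^C,
\end{equation}
since the zeroth component of (\ref{lin}) forces the multiplier to be $1-\sigma$.

Now multiply (\ref{lin}) by $T$ on the right and by $U_A^{-1}$ on the left. By (\ref{ZT}),
\[
Z'^A-(U_A^{-1}\sigma\,U_B)\,Z'^B\ \text{ is a left multiple of }\ Z'^C .
\]
This is again of the form (\ref{lin}). Hence $[AC]'=\sigma'^C_{AB}\,[BC]'$, with
\begin{equation}\label{law}
\sigma'^C_{AB}=U_A^{-1}\,\sigma^C_{AB}\,U_B .
\end{equation}
In particular every $[A,m-1]'$ is a left multiple of $d'$, and (\ref{ratio}) follows for the transformed points as it did for the original ones.

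\subsection{Anharmonic Ratios}

By (\ref{kappa}) and (\ref{sigma}), $\kappa=\sigma^A_{14}\,\sigma^B_{41}$. When we apply (\ref{law}) the factor $U_4$ cancels and
\begin{equation}
\kappa'=U_1^{-1}\,\kappa\,U_1 .
\end{equation}
In the classical case this would be the end. In the deformed case, choose any index $a$ and write $\kappa$ with that index. It contains two differences and two inverse differences, so by (\ref{z1}) it commutes with $z^1_a$. Thus $\kappa$ commutes with every $z^1_a$. It also commutes with the $T^i_j$, and therefore with $U_1$. This gives $\kappa'=\kappa$ and proves the theorem.

Notice that no relation among the entries of $T$ was used, and that the braiding entered only through (\ref{z1}).

\section{A Note on the Collinearity Ideal}\label{ideal}

Let $V\subset\A$ be the linear span of the left hand sides of (\ref{coll}). It is required in \cite{CHZ} that any function can be moved to the right of the collinearity conditions, that is,
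\begin{equation}\label{onesided}
\A V\subset V\A,\qquad\text{so that}\qquad I=V\A .
\end{equation}
We derive this from the two basic properties of the $\R$-matrix \cite{FRT},
\begin{equation}\label{hecke}
(q\R+1)(\R-q)=0,\qquad \R_{12}\R_{23}\R_{12}=\R_{23}\R_{12}\R_{23}.
\end{equation}

In the generators $y^1=z^1$ and $y^A=z^A-z^{A-1}$ $(A>1)$, the relations (\ref{braid}) are equivalent to
\begin{equation}\label{yy}
y^A\ot y^B=q\,y^B\ot y^A\,\R\quad(A<B),\qquad y^A\ot y^A\,(\R-q)=0 .
\end{equation}
Indeed, taking successive differences in $B$, we can replace (\ref{braid}) by the two families $z^A\ot y^B=q\,y^B\ot z^A\R$ $(A<B)$ and $z^A\ot z^A(\R-q)=0$. Successive differences in $A$ turn these into (\ref{yy}). The mixed terms in the second family drop out, because the first family gives
\[
(z^{A-1}\ot y^A+y^A\ot z^{A-1})(\R-q)=y^A\ot z^{A-1}(q\R+1)(\R-q)=0 .
\]
Since (\ref{coll}) is bilinear in the two differences, $V$ is spanned by the entries of
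\begin{equation}\label{V}
y^A\ot y^B-q^2\,y^B\ot y^A=q\,y^B\ot y^A\,(\R-q),\qquad 1<A<B .
\end{equation}

Fix such $A,B$ and any $E$. Put $\epsilon=1$ if $E\le A$ and $\epsilon=-1$ otherwise. Then, up to numerical factors,
\[
y^E\ot y^A= y^A\ot y^E\,\R^{\epsilon},\qquad
y^E\ot y^B\equiv y^B\ot y^E\,\R^{\epsilon}\pmod V .
\]
Both follow from (\ref{yy}), except for the second when $A<E<B$. In that case (\ref{yy}) produces $\R$ instead of $\R^{-1}$, but by (\ref{V}) both matrices act on $y^B\ot y^E$ as numbers modulo $V$. Hence, modulo $V\A$ and up to a numerical factor,
\begin{align*}
y^E\ot y^B\ot y^A\,(\R_{23}-q)
&\equiv y^B\ot y^A\ot y^E\,\R_{23}^{\epsilon}\R_{12}^{\epsilon}(\R_{23}-q)\\
&= y^B\ot y^A\ot y^E\,(\R_{12}-q)\R_{23}^{\epsilon}\R_{12}^{\epsilon}\equiv0 ,
\end{align*}
where we used the braid relation. So $y^E_aV\subset V\A$ for every generator, which proves (\ref{onesided}).

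\section{Existence of the Inverses}\label{inverses}

Let $H$ be the algebra of functions on $GL_q(N+1)$ or on $SL_q(N+1)$,\footnote{For real $q$ the latter, with its $*$-involution, is the algebra of $SU_q(N+1)$.} and let $T$ be its matrix of generators. We now construct a skew field $F\supset Q\ot H$ in which all the hypotheses of the theorem hold. We shall also see that the transformed points satisfy the polynomial relations (\ref{braid}) and (\ref{coll}) in $F$.

\subsection{Parametric Form of the Line}

Classically the points of a line are obtained from one of them by adding multiples of a direction vector. For the deformed case let $\M$ be the algebra of quantum $2\times N$ matrices, with rows $p,v$ and relations
\begin{equation}\label{pv}
p\ot p\,(\R-q)=v\ot v\,(\R-q)=0,\qquad p\ot v=v\ot p\,\R .
\end{equation}
Let $\Pp$ be the tensor product of $\M$ with the quantum affine space whose generators $t_A,g_A$ satisfy
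\begin{gather}
t_1t_B=q\,t_Bt_1\quad(1<B),\qquad t_At_B=q^2\,t_Bt_A\quad(1<A<B),\label{tt}\\
g_Ag_B=g_Bg_A,\qquad
t_Cg_A=\begin{cases}q^{-1}g_At_C,&C\le A,\\ q\,g_At_C,&C>A.\end{cases}\label{tg}
\end{gather}

We need three standard facts, valid for all $q\neq0$.
\begin{itemize}
\item Quantum matrices and quantum affine spaces are iterated Ore extensions of $\mathbb{C}$ whose twisting maps are automorphisms. Their ordered monomials, lexicographically ordered in the case of matrices, form a basis \cite{BG}.
\item $H$ is a noetherian domain \cite{BG,LS}.
\item Such an Ore extension of a noetherian domain is a noetherian domain, and a noetherian domain has a skew field of fractions \cite{GW}.
\end{itemize}
It follows that $\Pp\ot H$, an iterated Ore extension of $H$, has a skew field of fractions. This is our $F$.

By (\ref{pv}) and (\ref{tt}), the rows
\begin{equation}\label{param}
y^1=t_1\,p,\qquad y^A=t_A\,v\quad(A>1)
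\end{equation}
satisfy (\ref{yy}) and make (\ref{V}) vanish. They define a homomorphism $Q\to\Pp$, which we claim is injective. Using (\ref{yy}) we can arrange that the upper indices in every monomial are nondecreasing. By (\ref{yy}) and (\ref{V}), the relation $y^A\ot y^B(\R-q)=0$ holds in $Q$ for all $A,B>1$, and for $A=B=1$. It gives $y^A_ay^B_b=q^{-1}y^A_by^B_a$ for $a>b$. Hence $Q$ is spanned by the monomials
\[
y^1_{a_1}\cdots y^1_{a_r}\;y^{B_1}_{b_1}\cdots y^{B_s}_{b_s},\qquad B_1,\dots,B_s>1,
\]
in which each of the three sequences $a,b,B$ is nondecreasing. Their images
\[
t_1^r\,t_{B_1}\cdots t_{B_s}\;p_{a_1}\cdots p_{a_r}\,v_{b_1}\cdots v_{b_s}
\]
are distinct basis elements of $\Pp$, and the claim follows.

Thus $Q\ot H\subset F$. For $A<B$ the difference $[BA]_a=(t_{A+1}+\dots+t_B)\,v_a$ is nonzero, and so it is invertible in $F$.

\subsection{Homogeneous Coordinates}

It remains to treat $U_A$ and the transformed differences. Let $\RR$ be the matrix (\ref{R}) with indices starting from $0$. Consider rows $x^A=g_AZ^A$, where for the moment the $z^A$ are arbitrary and the $g_A$ are any invertible elements, and the relations
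\begin{equation}\label{xx}
x^A\ot x^B=q^{-1}x^B\ot x^A\,\RR,\qquad A\le B .
\end{equation}
Their components $(0,0)$, $(a,0)$ and $(0,b)$ say, in turn, that
\begin{equation}\label{gz}
g_Ag_B=g_Bg_A,\qquad z^Ag_B=q^{-1}g_Bz^A,\qquad z^Bg_A=g_A(qz^B-\lambda z^A).
\end{equation}
Given these, the components $(a,b)$ are (\ref{braid}) multiplied on the left by $q^{-1}g_Ag_B$. So (\ref{xx}) is equivalent to (\ref{gz}) together with (\ref{braid}).

In $F$ the relations (\ref{gz}) follow from (\ref{tg}) and (\ref{param}), since $qz^B-\lambda z^A=q^{-1}z^A+q(z^B-z^A)$. Therefore (\ref{xx}) holds. By the defining relations of $H$, the matrix $\RR$ commutes with the matrix $(T^i_kT^j_l)$, so (\ref{xx}) holds also for the rows $x'^A=x^AT$.

The counit $T^i_j\mapsto\delta^i_j$ gives a homomorphism $\Pp\ot H\to\Pp$ which sends $x'^A$ to $x^A$ and $U_A$ to $1$. Hence $U_A\neq0$, and $x'^A=g'_AZ'^A$ with $g'_A=g_AU_A$ invertible in $F$. By the equivalence just proved, the primed quantities satisfy (\ref{braid}) and (\ref{gz}). The middle equation of (\ref{gz}), for the pair $(B,B)$, now gives
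\[
g'_A\,[AB]'_a\,g'_B=x'^A_a\,x'^B_0-q^{-1}x'^A_0\,x'^B_a .
\]
The right hand side lies in $\Pp\ot H$, and the counit sends it to $g_A[AB]_a\,g_B$, which is nonzero for $A\ne B$. So $[AB]'_a$ is invertible as well, and the theorem applies in $F$.

Finally, let $A<B\le C<D$ and put $u=[AB]'$, $w=[CD]'$. The transformed points satisfy (\ref{braid}), hence (\ref{yy}), whose $(a,a)$ components give $u_aw_a=q^2w_au_a$. Combining this with (\ref{ratio}) for the transformed points, we obtain
\[
w_a^{-1}u_a=q^2u_aw_a^{-1}=q^2u_bw_b^{-1},\qquad\text{that is,}\qquad u_aw_b=q^2w_au_b .
\]
This is (\ref{coll}) for the transformed points. The projective transformation is therefore a homomorphism $Q\to F$, and $\kappa'=\kappa$ is an identity in a skew field which contains $Q\ot H$.

\end{document}
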